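\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{examples}[thm]{Examples}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathbb K}
\newcommand{\D}{\mathcal D}
\newcommand{\CK}{\mathcal C^{\mathbb K}}
\newcommand{\CM}{\mathcal C^{\mathcal M}}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Int}{Int}

\begin{document}
\title[Mellin and Mellin--Barnes integrals]{Mellin and Mellin--Barnes integrals of power-constructible functions}
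\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the stability theorem of Cluckers, Comte, Rolin and Servi for parametric Mellin transforms to any number of complex variables, to the whole integration locus, and to integrands with smooth or exponential factors. We obtain systems of algebras which are also stable under integration with respect to the complex variables. We identify the smallest one and prove a Paley--Wiener theorem for it.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the action of the Mellin transform, and of its inverse, on classes of functions which come from subanalytic geometry.

The constructible functions, that is, the polynomials in globally subanalytic functions and their logarithms, are stable under parametric integration \cite{LR98,CLR,CM11,CM12}. Cluckers, Comte, Rolin and Servi \cite{CCRS} extended this to the power-constructible functions, in which complex powers are allowed, and then to a system $\CM$ containing their Mellin transforms. A member of $\CM$ is a finite sum of products $\Phi(s,x)g(x)f(x)^s$. Here $s$ is one complex variable, $f>0$ is subanalytic, $g$ is power-constructible, and $\Phi$ is a convergent series in bounded subanalytic functions with coefficients meromorphic in $s$. Their main result \cite[Theorem 2.16]{CCRS} is that for $h\in\CM(X\times\R^n)$ there is $H\in\CM(X)$ such that
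\[
H(s,x)=\int_{\R^n}h(s,x,y)\dd y
\]
whenever the integral exists and $s$ avoids a certain discrete set. Cluckers, Comte and Servi \cite{CCS}, building on \cite{CCMRS}, proved the same statement for a larger system, which is also stable under the Fourier transform.

In both theorems $s$ is only a parameter, so Mellin inversion and Mellin--Barnes integrals are not covered. Moreover, $\CM$ contains every meromorphic function of $s$ by definition, so the theorems do not say which of these functions actually arise as integrals. The two points are related. We shall see that no system of algebras of meromorphic families containing $\CM$ is stable under integration in both kinds of variables. One has to replace the series $\Phi$ by something more restrictive.

We prove that they can be replaced by an \emph{arbitrary} collection of smooth functions, holomorphic in $s$, which we call kernels. The integrals built from any such collection form a system $\D$ which is stable under parametric integration and pointwise limits. This holds in any number of complex variables, and no value of these variables is left out (Theorem \ref{thm:real}). For analytic kernels the members of $\D$ are explicit series (Theorem \ref{thm:an}), and the case of one complex variable gives back \cite[Theorem 2.16]{CCRS}.

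If the kernels do not involve the complex variables, then $\D$ is also stable under integration in these variables along vertical contours (Theorem \ref{thm:MB}). One choice of kernels gives a system stable under the Fourier, Laplace, Mellin and inverse Mellin transforms. The empty choice gives the smallest system. We identify it in Corollary \ref{cor:min} and, in one variable and without parameters, characterize its members by their growth and asymptotics (Theorem \ref{thm:PW}).

The proofs in \cite{CCRS,CCS,CCMRS} use equidistribution to show that non-integrable terms cannot compensate each other. We use instead the classical device of analytic regularization. We multiply the integrand by $w^t$, for a suitable subanalytic function $w$ and a new complex variable $t$, continue the integral meromorphically, and let $t$ tend to $0$. The continuation is obtained by resolution and integration by parts, as in \cite{BG,At} (see \cite{Lo} for several complex variables). The resolution that we need, uniform in the parameters, is the rectilinearization theorem of Cluckers and Miller \cite{CM13}.

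Section \ref{sec:main} contains the definitions and statements, and Section \ref{sec:tools} the tools. In Section \ref{sec:elem} we prepare and integrate the generators. The stability theorems are proved in Section \ref{sec:stab}, which ends with examples on the necessity of their hypotheses. Section \ref{sec:PW} treats the Paley--Wiener theorem.

\section{Notation, definitions and main results}\label{sec:main}

\emph{Subanalytic} means definable in $\R_{\mathrm{an}}$, and $X\subseteq\R^m$ is always a subanalytic set. We write $\mathcal S(X)$ for the subanalytic functions on $X$ and $\mathcal S_+(X)$ for the positive ones. Fix a subfield $\K\subseteq\C$. The algebra $\CK(X)$ of \emph{power-constructible functions} is generated over $\C$ by the functions $f^\alpha$ and $\log f$, with $f\in\mathcal S_+(X)$ and $\alpha\in\K$. It contains $\mathcal S(X)$. We use the maximum norm on $\C^k$, write $\chi_Y$ for the characteristic function of $Y$, and put $T(V)=V+\ii\R^k$ for $V\subseteq\R^k$.

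\subsection{Elementary functions and their integrals}

A \emph{kernel} is a $C^\infty$ function $F:\C^j\times[-1,1]^N\to\C$ which is holomorphic in the first $j$ variables. It is \emph{static} if $j=0$. We fix a set $\mathcal K$ of kernels, and one of two settings, called \emph{oscillatory} and \emph{non-oscillatory}.

\begin{defn}
An \emph{elementary function} on $\C^k\times X$ is a finite sum of \emph{generators}
\begin{equation}\label{eq:gen}
p(s)\,g(x)\,f_1(x)^{s_1}\cdots f_k(x)^{s_k}\,\ee^{\ii\varphi(x)}\prod_{i}F_i(\Lambda_is,\psi_i(x)).
\end{equation}
Here $p$ is a polynomial, $g\in\CK(X)$ is a product of powers and logarithms, $f_j\in\mathcal S_+(X)$ and $\varphi\in\mathcal S(X)$. In the last product, which is finite, $F_i$ is a partial derivative of order $\ge0$ of a member of $\mathcal K$, $\Lambda_i$ is an integer matrix and $\psi_i$ is a subanalytic map into a cube $[-1,1]^N$. In the non-oscillatory setting we require $\varphi=0$.
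\end{defn}

The elementary functions form an algebra. They are preserved by $\partial/\partial s_j$, by integer linear substitutions in $s$, by subanalytic substitutions in $x$, and by extension by zero to a larger subanalytic set.

\begin{defn}
A \emph{meromorphic family} $H$ on $\C^k\times X$ consists of a meromorphic function $H(\cdot,x)$ on $\C^k$ for each $x\in X$. We let $\D_k(X)$ be the set of meromorphic families $H$ for which there are a nonempty open set $\Omega\subseteq\C^k$ and an elementary function $h$ on some $\C^k\times X\times\R^n$ with
\[
H(s,x)=\int_{\R^n}h(s,x,y)\dd y\qquad\text{for all }(s,x)\in\Omega\times X,
\]
the integral being absolutely convergent. For $k=0$ these are just functions on $X$.
\end{defn}

\begin{examples}
(1) $\D^{\min}$ is the non-oscillatory system with $\mathcal K=\emptyset$.

(2) A kernel is \emph{analytic} if it extends holomorphically to the product of $\C^j$ and a complex neighbourhood of $[-1,1]^N$. We let $\D^{\mathrm{an}}$ be the non-oscillatory system given by all analytic kernels.

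(3) $\D^{\exp}$ is the oscillatory system given by the single static kernel $F(z)=\ee^{-1/z^2}$. For $f\ge0$ we have $\ee^{-f}=\ee\,F((1+f)^{-1/2})$. Hence $\D^{\exp}$ contains $\ee^\phi$ for every complex-valued subanalytic $\phi$ with $\Re\phi\le0$, and it contains $\Gamma(s)$.

(4) The set of all static kernels gives a system containing the integrals of $|f|^s$ against test functions studied in \cite{At}.
\end{examples}

\subsection{The stability theorems}

An \emph{affine form} on $\C^k$ is a function $\ell(s)+\alpha$, where $\ell\ne0$ is linear with integer coefficients and $\alpha\in\K$. A \emph{sine product} is a finite product $\Delta=\prod_j\sin\pi\lambda_j$, where the $\lambda_j$ are affine forms. Its zero set $P$ is called an \emph{arrangement}; it is a locally finite union of hyperplanes. Two points of $\C^k$ are in the same \emph{stratum} of $P$ if they lie on the same hyperplanes of $P$. The \emph{open stratum} is $\C^k\setminus P$. For $k=1$, an arrangement is a finite union of arithmetic progressions and the other strata are its points.

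\begin{defn}
A function $I$ on a set $E\subseteq\C^k\times X$ is \emph{interpolated in $\D$} if there is an arrangement with the following property. For each stratum $\Sigma$ there is $H_\Sigma\in\D_k(X)$, holomorphic in $s$ at every point of $\Sigma\times X$, such that $I=H_\Sigma$ on $E\cap(\Sigma\times X)$.
\end{defn}

For $h\in\D_k(X\times\R^n)$, the \emph{integration locus} $\Int(h)$ is the set of all $(s,x)\in\C^k\times X$ such that $h(\cdot,x,y)$ is holomorphic at $s$ for almost every $y$, and $h(s,x,\cdot)\in L^1(\R^n)$. Its fibres over $X$ may have empty interior.

\begin{thm}\label{thm:real}
Let $\mathcal K$ be any set of kernels, in either setting. Then $\D_k(X)$ is a $\C[s]$-algebra, and each of its members has its poles in an arrangement independent of $x$. Moreover:
\begin{enumerate}
\item For $h\in\D_k(X\times\R^n)$, the function $\int_{\R^n}h(s,x,y)\dd y$ on $\Int(h)$ is interpolated in $\D$. If $h$ is elementary, with at most $\mu$ logarithmic factors in each generator, then the function attached to the open stratum can be chosen with poles of order at most $n+\mu$.
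\item For $h\in\D_k(X\times(0,1))$, consider the set of $(s,x)$ such that all the $h(\cdot,x,y)$ are holomorphic at $s$ and $\lim_{y\to0}h(s,x,y)$ exists in $\C$. On this set the limit is interpolated in $\D$.
\end{enumerate}
\end{thm}

Next let $h\in\D_{k+l}(X)$, with complex variables $(s,t)$, and let $c\in\R^l$. We write $\Int_c(h)$ for the set of $(s,x)$ such that $h(\cdot,x)$ is holomorphic at every point of $\{s\}\times(c+\ii\R^l)$ and integrable over this set.

\begin{thm}\label{thm:MB}
Suppose that the kernels are static. For $h\in\D_{k+l}(X)$ and $c\in\R^l$, there is a locally finite partition of $\R^k$ into convex polyhedra $C$ such that, on each set $\Int_c(h)\cap(T(C)\times X)$, the function
\[
(s,x)\longmapsto\int_{c+\ii\R^l}h(s,t,x)\dd t
\]
is interpolated in $\D$. In particular, for $k=0$ the integral is given on $\Int_c(h)$ by a single member of $\D_0(X)$.
\end{thm}

Both theorems apply to $\D^{\min}$ and to $\D^{\exp}$. The latter system is therefore stable under the parametric Fourier, Laplace, Mellin and inverse Mellin transforms. For $k=0$ and $\mathcal K=\emptyset$, Theorem \ref{thm:real} is a new proof of stability results of \cite{CCMRS,CCRS,CCS}.

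\subsection{Analytic kernels}

\begin{thm}\label{thm:an}
The members of $\D^{\mathrm{an}}_k(X)$ are exactly the quotients $h/\Delta$, where $h$ is elementary and $\Delta$ is a sine product. In particular $\D_0^{\min}=\D_0^{\mathrm{an}}=\CK$.
\end{thm}

\begin{rem}\label{rem:an}
Let $\psi$ be a bounded subanalytic map, and let $\Phi$ be holomorphic on the product of $\C^k$ and a complex neighbourhood of $\overline{\psi(X)}$. Cover this compact set by finitely many small polydiscs, partition $X$ accordingly, and rescale. On each piece, $\Phi(s,\psi(x))$ becomes a power series with entire coefficients, convergent on the polydisc of radius $2$ and evaluated at a subanalytic map bounded by $1$. In particular it is elementary for the analytic kernels.

Take $k=1$ and $\K=\C$. The above shows that the elementary functions are members of $\CM$ without poles. Conversely, by Hartogs' lemma a strongly convergent series without poles \cite[Definition 2.7]{CCRS} is an analytic kernel. So a member of $\CM$ with no poles outside a discrete set $P$ becomes elementary after multiplication by an entire function with zeros in $P$. Hence \cite[Theorem 2.16]{CCRS} follows from Theorem \ref{thm:an} and the case of the open stratum in Theorem \ref{thm:real}(1).
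\end{rem}

\subsection{The smallest system}

Call a system of meromorphic families \emph{stable under parametric integration} if the integral of each member agrees with a member on the integration locus, for $s$ outside some closed nowhere dense set. By Theorem \ref{thm:real} and the identity theorem, $\D$ is the smallest such system containing the elementary functions. Thus $\D^{\min}$ is the smallest stable system of $\C[s]$-algebras containing $\CK$ and the parametric powers $f^{s_j}$. By comparison, the minimality of $\CM$ in \cite[Corollary 2.18]{CCRS} is among algebras over the ring of all the series $\Phi$.

\begin{cor}\label{cor:min}
Suppose that the kernels are static. A meromorphic family $H$ belongs to $\D_k(X)$ if and only if there are a polynomial $p$, a nonempty open set $V\subseteq\R^k$ and $g\in\D_0(X\times\R_{>0}^k)$ such that
\[
H(s,x)=p(s)\int_{\R_{>0}^k}g(x,y)\,y_1^{s_1-1}\cdots y_k^{s_k-1}\dd y\qquad\text{on }T(V)\times X,
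\]
with absolute convergence. For $\D=\D^{\min}$, the function $g$ is power-constructible.
\end{cor}

A holomorphic function $G$ on a sector at infinity is \emph{Gevrey} if there are $g_j\in\C$ and $C>0$ such that
\[
\Big|G(s)-\sum_{j<N}g_js^{-j}\Big|\le C^{N+1}N!\,|s|^{-N}
\]
on the sector, for every $N\ge0$.

\begin{thm}\label{thm:PW}
A meromorphic function $H$ on $\C$ belongs to $\D_1^{\min}(\R^0)$ if and only if the following conditions hold.
\begin{itemize}
\item[(a)] For some sine product $\Delta$, the function $\Delta H$ is entire of exponential type.
\item[(b)] For some $\varrho,\eta>0$, on each of the two sectors $S^\pm=\{\pm\ii\zeta:|\zeta|>\varrho,\ |\arg\zeta|<\eta\}$ the function $H$ is a finite sum of terms
\[
\ee^{\theta s}s^\beta(\log s)^\nu G(s),\qquad \theta\in\R,\ \beta\in\K,\ \nu\in\N,\ G\text{ Gevrey}.
\]
\end{itemize}
\end{thm}

This is a converse to the meromorphic continuation of the integrals $\int gf^s$. Its ingredients are classical: the correspondence between poles and asymptotic expansions \cite{FGD} (see \cite{dC} for a Paley--Wiener theorem of that kind), and the Borel--Laplace correspondence \cite{Ba}. We do not obtain a growth criterion with parameters or in several variables. There our description is Corollary \ref{cor:min}.

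\section{Toolbox}\label{sec:tools}

If the poles of a meromorphic function lie in an arrangement $P$, then its polar set is a union of hyperplanes of $P$, because it has pure codimension one. We use this fact without further comment.

\subsection{Two inequalities}

The first is the division inequality used for fundamental solutions \cite[Chapter 8]{Ru}. The second is a simple form of Tur\'an's lemma (see \cite{Na}).

\begin{lem}\label{lem:div}
Let $q$ be a product of $d$ affine forms. There is $C>0$ such that $|f(s_0)|\le Cr^{-d}\max_{|s-s_0|\le r}|q(s)f(s)|$ whenever $f$ is holomorphic near $\{|s-s_0|\le r\}$.
\end{lem}

\begin{proof}
Choose a unit vector $v$ along which no factor of $q$ is constant. Then $q(s_0+\zeta v)=c\prod_j(\zeta-\zeta_j)$, with $c\ne0$ independent of $s_0$. On $|\zeta|=r$ we have $|\zeta-\zeta_j|=|r-\bar\zeta_j\zeta/r|$. Apply the maximum principle to $f(s_0+\zeta v)\prod_j(r-\bar\zeta_j\zeta/r)$.
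\end{proof}

\begin{lem}\label{lem:turan}
Let $h(s,x)=\sum_jp_j(s)g_j(x)f_j(x)^s$ be a finite sum, with $p_j$ polynomials and $f_j(x)\in\R_{>0}^k$. Put $M=\sum_j(1+\deg p_j)$. Then for all $a,\tau\in\R^k$ and all $x$,
\[
|h(a+\ii\tau,x)|\le C_M(1+|\tau|)^M\max_{\tau'\in[-1,1]^k}|h(a+\ii\tau',x)|.
\]
\end{lem}

\begin{proof}
Let $m=\lceil M(1+|\tau|)\rceil$ and $u_\nu=h(a+\ii\nu\tau/m,x)$. Then
\[
\sum_{\nu\ge0}u_\nu Z^\nu=Q(Z)\prod_{j=1}^M(1-\zeta_jZ)^{-1},\qquad|\zeta_j|=1,\quad\deg Q<M.
\]
The coefficients of $Q$ are at most $2^M\max_{\nu<M}|u_\nu|$ in modulus, and the coefficient of $Z^\nu$ in the product is at most $(\nu+1)^{M-1}$. Hence $|u_m|\le M2^M(m+1)^{M-1}\max_{\nu<M}|u_\nu|$. Finally, $|\nu\tau/m|\le1$ for $\nu<M$.
\end{proof}

\subsection{Presented families}

The definition of $\D$ gives an integral formula on one open set only. We need formulas on all bounded sets, with a common control of the growth in $x$.

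\begin{defn}\label{def:pres}
A meromorphic family $H$ on $\C^k\times X$ is \emph{presented} if there are an arrangement $P$ and a subanalytic \emph{weight} $W:X\to[2,\infty)$ with the following property. For every $R>0$ there are $n,N\in\N$, a product $q$ of affine forms with zeros in $P$, and an elementary function $h$ on $\C^k\times X\times\R^n$, such that for all $x\in X$
\begin{equation}\label{eq:pres}
\begin{gathered}
\int_{\R^n}\max_{|s|\le R}|h(s,x,y)|\dd y\le W(x)^N,\\
q(s)H(s,x)=\int_{\R^n}h(s,x,y)\dd y\qquad(|s|<R).
\end{gathered}
\end{equation}
\end{defn}

Let $G$ be presented on $\C^{k+1}\times X$, with variables $(s,t)$ and arrangement $P$. The hyperplanes of $P$ which are not parallel to $\{t=0\}$ cut out an arrangement $P^0$ in $\C^k\times\{0\}=\C^k$. For $s\notin P^0$, let $G^0(s,x)$ be the constant term of the Laurent expansion of $G(s,\cdot,x)$ at $t=0$.

\begin{lem}\label{lem:formal}
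Presented families belong to $\D$. They are preserved by sums, products, division by affine forms, the derivations $\partial/\partial s_j$, extension by zero in $x$, and the operation $G\mapsto G^0$.
\end{lem}

\begin{proof}
On a small ball where the factors $\lambda$ of $q$ have nonzero real part, we can absorb $1/q$ into the integral by means of
\begin{equation}\label{eq:absorb}
1/\lambda=\pm\int_0^1v^{\pm\lambda-1}\dd v\qquad(\pm\Re\lambda>0).
\end{equation}
This proves the first assertion. For sums and products, take the union of the arrangements and the product of the weights, and use Fubini's theorem; the integer $n$ can be increased by inserting factors $\chi_{(0,1)}$. Division and extension by zero are immediate.

By Cauchy's estimates, the bound in \eqref{eq:pres} for $R+1$ gives such a bound for $R$ for each $s$-derivative of $h$. The claim on derivations follows from $q^2\partial H=\int(q\,\partial h-h\,\partial q)\dd y$. Finally, in a presentation of $G$ write $q=t^bq_1$ with $q_1(\cdot,0)\not\equiv0$. Then
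\[
G^0=\frac1{b!}\,\partial_t^b\Big(q_1^{-1}\int h\dd y\Big)\Big|_{t=0}.
\]
Multiplication by $q_1(s,0)^{b+1}$ gives a presentation of $G^0$, with arrangement $P^0$ and the same weight.
\end{proof}

\begin{lem}\label{lem:strata}
Let $G$ be presented on $\C^{k+1}\times X$. Let $E$ be the set of $(s,x)$ such that $G(\cdot,x)$ is holomorphic at some point of $\{s\}\times\C$ and $\lim_{t\to0^+}G(s,t,x)$ is finite. On $E$ this limit is interpolated by presented families. For the open stratum one can take $G^0$.
\end{lem}

\begin{proof}
Let $(s,x)\in E$. The line $\{s\}\times\C$ meets the polar set of $G(\cdot,x)$ in a discrete set. So $G(s,\cdot,x)$ is meromorphic, and it is regular at $0$. This settles the open stratum of $P^0$.

Let $\Sigma$ be any stratum of $P^0$. A hyperplane of $P$ either contains $\Sigma\times\{0\}$ or misses it. Choose $s_0\in\Sigma$ and a presentation with $R>|s_0|$. Among the factors of $q$ vanishing on $\Sigma\times\{0\}$, let $q_0$ be the product of those which do not involve $t$, and $q_1$ the product of the others. Call their degrees $a$ and $b$. The family $G'=q_0q_1G$ is holomorphic at $(s_0,0)$. Hence no hyperplane containing $\Sigma\times\{0\}$ is polar for it, and it is holomorphic at every point of $\Sigma\times\{0\}$.

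Choose $v\in\C^k$ along which no factor of $q_0$ is constant. There are constants $c_0,c_1\neq0$ such that $q_0(s+\zeta v)=c_0\zeta^a$ and $q_1(s,t)=c_1t^b$ for all $s\in\Sigma$. Therefore, for $(s,x)\in E\cap(\Sigma\times X)$ and small $t\ne0$,
\[
\partial_v^aG'(s,t,x)=a!\,c_0c_1t^b\,G(s,t,x).
\]
So we may take $H_\Sigma=(a!\,b!\,c_0c_1)^{-1}(\partial_t^b\partial_v^aG')^0$.
\end{proof}

\subsection{Subanalytic preparation}

We quote two results. The first is the preparation theorem of \cite{Pa,LR97}, in the form of \cite[Proposition 3.11]{CCRS} followed by a power substitution.

\begin{prop}\label{prop:prep}
Let finitely many subanalytic functions on $X\times\R$ be given. Up to a set with finite fibres over $X$, there is a finite partition of $X\times\R$ into subanalytic cells with the following property. Each cell is the image of a set
\[
\{(x,y):x\in X',\ a(x)<y<b(x)\},\qquad 1\le a<b,
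\]
under a map $(x,y)\mapsto(x,\theta(x)\pm y^{\pm d})$. Here $d\geq1$ is an integer and $X',a,b,\theta$ are subanalytic, with $b\equiv\infty$ allowed. Each given function pulls back to
\[
f_0(x)\,y^\gamma\,U\big(c(x),a(x)/y,y/b(x)\big),
\]
where $f_0\in\mathcal S(X')$, $\gamma\in\Z$, $c$ is a bounded subanalytic map, and $U$ is analytic and positive near the closure of the range of $(c,a/y,y/b)$.
\end{prop}

The second is \cite[Theorem 1.5]{CM13}, with the remark that follows it there.

\begin{prop}\label{prop:rect}
Let finitely many subanalytic functions on $X\times\R^n$ be given. Up to a subanalytic set with null fibres over $X$, there is a finite subanalytic partition of $X\times\R^n$ with the following property. Each piece is the image, under a subanalytic and analytic isomorphism $\Pi$ over $X$, of a set
\[
B=B'\times(0,1)^r,\qquad B'\subseteq X\times(0,1)^{n-r},
\]
where each fibre $B'_x$ has compact closure in $(0,1]^{n-r}$. Write $(x,u,z)$ for the coordinates on $B$. The pull-backs of the given functions, and the Jacobian determinant $\operatorname{Jac}\Pi$ with respect to $(u,z)$, have the form
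\begin{equation}\label{eq:rect}
a(x)\,u^{\delta}z^\gamma\,U(c(x,u),z).
\end{equation}
Here $a$ is subanalytic, $\delta\in\Z^{n-r}$, $\gamma\in\Z^r$, $c$ is a bounded subanalytic map, and $U$ is analytic and positive near $\overline{c(B')}\times[0,1]^r$.
\end{prop}

\section{Preparation and integration of elementary functions}\label{sec:elem}

In this section $h$ is an elementary function on $\C^k\times X\times\R^n$, with at most $\mu$ logarithmic factors in each generator.

\subsection{Preparation}

We add $2\pi$ to each phase $\varphi$ on the set where $|\varphi|<1$, so that $|\varphi|\ge1$ everywhere. We then apply Proposition \ref{prop:rect} to all the subanalytic functions occurring in $h$, and fix a piece $B$. After partitioning $X$, we may assume that $B$ projects onto $X$ and that each coefficient $a$ in \eqref{eq:rect} is identically zero or of constant sign. Choose a subanalytic $W\ge2$ on $X$ such that $W\ge|a|^{\pm1}$ for the nonzero coefficients, and $W(x)\ge1/u_j$ for all $u\in B'_x$ and all $j$.

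\begin{defn}
An \emph{amplitude} is a function on $\C^k\times B'\times[0,1]^r$, smooth in $z$, such that each of its $z$-derivatives (including the function itself) is elementary and is bounded, for $s$ in any given compact set, by a power of $W(x)$.
\end{defn}

The amplitudes form an algebra, stable under the derivations $\partial_j=\partial/\partial z_j$. We write $\mathbf 1=(1,\dots,1)$, and $e_j$ for the standard basis vectors of $\Z^r$.

\begin{lem}\label{lem:prepared}
The function $|\operatorname{Jac}\Pi|\cdot h\circ\Pi$ is a finite sum of \emph{prepared generators}
\[
z^{\lambda(s)-\mathbf 1}(\log z)^\nu A\,\ee^{\ii\varphi},\qquad\varphi=z^{-\gamma}\varphi_0.
\]
Each $\lambda_j$ is an affine form or a constant in $\K$, we have $\nu,\gamma\in\N^r$ and $\sum\nu_j\le\mu$, and $A,\varphi_0,1/\varphi_0$ are amplitudes, with $\varphi_0$ real and subanalytic.
\end{lem}

\begin{proof}
In \eqref{eq:rect}, the function $U(c(x,u),z)$ is bounded away from zero and has bounded $z$-derivatives. So if $a\ne0$ and $A_0=|a|u^\delta U$, then $A_0^\alpha$ for $\alpha\in\K$, $A_0^{s_j}$ and $\log A_0$ are amplitudes. This deals with the Jacobian, the powers and the logarithms.

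A nonzero argument of a kernel is bounded, so it has $\gamma\in\N^r$ in \eqref{eq:rect}, as one sees by letting one $z_j$ tend to $0$. It is therefore an amplitude with values in $[-1,1]$. By the chain rule the kernel factors are amplitudes. In the same way, $|\varphi|\ge1$ forces the exponents of $z$ in $\varphi$ to be nonpositive.
\end{proof}

\subsection{Integration of prepared generators}

For the moment regard $\lambda\in\C^r$ as an independent variable, and allow $A$ to be a polynomial in $\lambda$ whose coefficients are amplitudes. For $J\subseteq\{1,\dots,r\}$ put
\[
I_J(\lambda,A)=\int_{B'_x\times(0,1)^J}\prod_{j\in J}z_j^{\lambda_j-1}\,A\,\ee^{\ii\varphi}\dd u\dd z_J,
\]
where $z_j=1$ for $j\notin J$. This is holomorphic in $(\lambda,s)$ when all $\Re\lambda_j>0$. We omit the index $J$ when $J=\{1,\dots,r\}$.

\begin{lem}\label{lem:parts}
For every $M\in\N$ there are polynomials $A_J$ in $\lambda$, with amplitudes as coefficients, such that
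\[
\prod_{j=1}^r\prod_{m=0}^{M-1}(\lambda_j+m)\cdot I(\lambda,A)=\sum_JI_J(\lambda+M\mathbf 1,A_J).
\]
\end{lem}

\begin{proof}
It suffices to prove this when all $\Re\lambda_j$ are large, so that there are no boundary terms at $z_j=0$. Let $j\in J$. If $\gamma_j=0$, integration by parts gives
\begin{equation}\label{eq:ibp1}
\lambda_jI_J(\lambda,A)=I_{J\setminus\{j\}}(\lambda,A)-I_J(\lambda+e_j-\gamma,\ z^\gamma\partial_jA+\ii A\,\partial_j\varphi_0).
\end{equation}
If $\gamma_j>0$, put $A'=\ii Az^{\gamma-e_j}/(\gamma_j\varphi_0)$ and $A''=A\,\partial_j\varphi_0/(\gamma_j\varphi_0)$. From $\partial_j\varphi/\varphi=-\gamma_j/z_j+\partial_j\varphi_0/\varphi_0$ we get
\[
A\,\ee^{\ii\varphi}=z_j^2A'\,\partial_j\ee^{\ii\varphi}+z_jA''\ee^{\ii\varphi}.
\]
Integrating the first term by parts,
\begin{equation}\label{eq:ibp2}
I_J(\lambda,A)=I_{J\setminus\{j\}}(\lambda,A')+I_J\big(\lambda+e_j,\ A''-(\lambda_j+1)A'-z_j\partial_jA'\big).
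\end{equation}

First take in turn the indices $j$ with $\gamma_j=0$, and apply \eqref{eq:ibp1} $M$ times for each. At the cost of the factor $\prod_{m<M}(\lambda_j+m)$, every resulting term has either lost the variable $z_j$ or had its exponent raised by $M$. The only other exponents affected are those with $\gamma_{j'}>0$. Then take the indices with $\gamma_j>0$. Apply \eqref{eq:ibp2} until, in every term, $z_j$ has disappeared or its exponent exceeds the original one by $M$. These steps cost no factor and change no other exponent. Finally, multiply by the missing factors $\lambda_j+m$.
\end{proof}

\begin{prop}\label{prop:elem}
The function $\int_{\R^n}h\dd y$ on $\Int(h)$ is interpolated by presented families. The one attached to the open stratum can be chosen with poles of order at most $n+\mu$.
\end{prop}

\begin{proof}
Define a subanalytic function $w:X\times\R^n\to(0,1]$ by $w\circ\Pi=z_1\cdots z_r$ on each piece, and $w=1$ elsewhere. For $\Re t$ large, locally uniformly in $s$, the integral $\int hw^t\dd y$ is a finite sum of terms
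\begin{equation}\label{eq:term}
\partial_\lambda^\nu I(\lambda,A)\big|_{\lambda=\lambda(s)+t\mathbf 1}.
\end{equation}
Divide the identity of Lemma \ref{lem:parts} by its polynomial factor and apply $\partial^\nu_\lambda$. We find that the product of \eqref{eq:term} with
\begin{equation}\label{eq:q}
q_M(s,t)=\prod_{j=1}^r\prod_{m=0}^{M-1}(\lambda_j(s)+t+m)^{\nu_j+1}
\end{equation}
is a sum of integrals like $I_J(\lambda(s)+(t+M)\mathbf 1,A_J)$, with additional powers of the $\log z_j$. Given $R$, choose $M$ such that $\Re(\lambda_j(s)+t)+M\ge2$ for $|(s,t)|\le R$. The integrands are then elementary and bounded by a power of $W(x)$, and the domains have volume at most $1$. Neither $W$ nor the arrangement $\bigcup_j\{\lambda_j(s)+t\in\Z\}$ depends on $M$. Hence $\int hw^t\dd y$ continues to a presented family $G$ on $\C^{k+1}\times X$.

Let $(s,x)\in\Int(h)$. As $0<w\le1$, the function $t\mapsto\int hw^t\dd y$ is holomorphic for $\Re t>0$, so it equals $G(s,t,x)$ there. By dominated convergence it tends to $\int h\dd y$ as $t\to0^+$. The first assertion now follows from Lemma \ref{lem:strata}.

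Let $\{L(s)=0\}$ be a hyperplane, with $L$ affine. Near a generic point of $\{L=0\}\times\{0\}$, formula \eqref{eq:q} shows that each term \eqref{eq:term} is a holomorphic function divided by $\prod_{i=1}^{d}(t+c_iL)$, where $c_i\in\C$ and $d\le\sum(\nu_j+1)\le n+\mu$. By homogeneity, the Laurent series in $t$ of the reciprocal of this product has the form $\sum_jb_jt^jL^{-d-j}$. Only the indices $j\le0$ contribute to $G^0$. So $G^0$ has order at most $n+\mu$ along $\{L=0\}$.
\end{proof}

\begin{cor}\label{cor:pres}
If $\Int(h)\supseteq\Omega\times X$ for a nonempty connected open set $\Omega$, then $\int h\dd y$ continues from $\Omega$ to a presented family. Consequently, $\D_k(X)$ is exactly the set of presented families.
\end{cor}

\begin{proof}
Take the family attached to the open stratum in Proposition \ref{prop:elem}. It agrees with the integral on $\Omega$ outside an arrangement, which is what we mean here by a continuation. The second assertion follows by the identity theorem and Lemma \ref{lem:formal}.
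\end{proof}

\subsection{The case of analytic kernels}

The next computation follows \cite[Section 5]{CCRS}, except that we use regularization on cells with unbounded fibres.

\begin{proof}[Proof of Theorem \ref{thm:an}]
The quotients $h/\Delta$ lie in the algebra $\D^{\mathrm{an}}_k(X)$, because $\pi/\sin\pi\lambda=\int_0^\infty v^{\lambda-1}(1+v)^{-1}\dd v$ for $0<\Re\lambda<1$. For the converse we show that, for elementary $h$, there are an elementary $h'$ and a sine product $\Delta$ with $\int h\dd y=h'/\Delta$ at all points of $\Int(h)$ where $\Delta\neq0$. By Fubini's theorem and induction we may assume that $n=1$. Sine products are elementary, so such quotients are closed under sums. We may therefore partition $X$ and work on one cell of Proposition \ref{prop:prep}, applied to the subanalytic functions occurring in $h$.

If a prepared function $f_0y^\gamma U$ is bounded, then $f_0y^\gamma$ is a bounded function of $x$ times a nonnegative power of $a/y$ or of $y/b$. We append these functions of $x$ to $c$. Including the Jacobian, the integrand is then a finite sum of terms
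\[
g(s,x)\,y^{\lambda(s)-1}(\log y)^\nu\,\Phi(s,c,a/y,y/b).
\]
Here $g$ is elementary and $\lambda$ is an affine form or a constant in $\K$. The function $\Phi$ is holomorphic on the product of $\C^k$ and a complex neighbourhood of the closure $Q$ of the range of $(c,a/y,y/b)$. Put $\rho=a/b$. By compactness, we may assume that $(c,\rho)$ takes its values in as small a neighbourhood as we wish of a point $(c_0,\rho_0)$ in the closure of its original range.

Suppose first that $\rho_0>0$. Substitute $y=bv$, with $v=\rho+(1-\rho)v'$ and $v'\in[0,1]$. The points $(c_0,\rho_0/v,v)$ with $v\in[\rho_0,1]$ lie in $Q$. So the integral of a term is $g\,b^{\lambda}\sum_i(\log b)^i\Psi_i(s,c,\rho)$, with $\Psi_i$ holomorphic for all $s$ and all $(c,\rho)$ near $(c_0,\rho_0)$. It is elementary by Remark \ref{rem:an}.

Now let $\rho_0=0$. Then $Q$ contains $(c_0,v,0)$ for $v\in[0,1]$, and also $(c_0,0,v)$ if $b<\infty$. Choose $\eps<1$ such that all the $\Phi$ are holomorphic on the product of $\C^k$ and the polydisc of radius $2\eps$ about $(c_0,0,0)$. Assume that $\rho<\eps^2$ and $|c-c_0|<\eps$. The integrals over $(a,a/\eps)$ and, if $b<\infty$, over $(\eps b,b)$ are elementary as before, by the substitutions $y=av$ and $y=bv$.

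On $(a/\eps,\eps b)$ expand $\Phi=\sum_{j,j'}\Phi_{jj'}(s,c)(a/y)^j(y/b)^{j'}$. Let $E_\omega(y)$ be the constant term at $\omega'=\omega$ of $\partial_{\omega'}^\nu(y^{\omega'}/\omega')$. It is a primitive of $y^{\omega-1}(\log y)^\nu$, also for $\omega=0$. Our term has the primitive
\[
g\sum_{j,j'}\Phi_{jj'}\,a^jb^{-j'}E_{\lambda-j+j'}(y)=\frac{g\,y^\lambda}{\Delta}\sum_{i\le\nu+1}(\log y)^i\,\Psi_i(s,c,a/y,y/b),
\]
where $\Delta=1$ if $\lambda$ is constant and $\Delta=\sin^{\nu+1}\pi\lambda$ otherwise. The $\Psi_i$ are holomorphic on the same product as the $\Phi$, because the entire functions $\sin(\pi\lambda)/(\lambda+m)$, $m\in\Z$, are locally uniformly bounded. So the values of the primitive at $a/\eps$ and, if $b<\infty$, at $\eps b$ are of the form $h'/\Delta$. This settles the case $b<\infty$.

If $b\equiv\infty$, fix $(s,x)\in\Int(h)$ at which none of the $\Delta$ vanishes. Multiply the sum of all the terms by $y^{-t}$ and integrate over $(a/\eps,\infty)$. For large $\Re t$ we may integrate the series term by term. The result is meromorphic in $t\in\C$, and its constant term at $t=0$ is minus the sum of the primitives at $a/\eps$. By dominated convergence, this constant term is the required integral.

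Finally, for $k=0$ the kernel factors are complex-valued subanalytic functions. Thus $\CK\subseteq\D_0^{\min}\subseteq\D_0^{\mathrm{an}}=\CK$.
\end{proof}

\section{Stability under integration}\label{sec:stab}

\subsection{Integration in the real variables}

A member of $\D_k(X\times\R^n)$ is itself an integral, but the resulting double integral need not converge absolutely on the integration locus. The weight allows us to restore absolute convergence.

\begin{prop}\label{prop:reg}
Let $h\in\D_k(X\times\R^n)$ have weight $W$. Let $Y\subseteq X\times\R^n$ and $w:Y\to(0,1]$ be subanalytic. Suppose that for some $N_0$ we have $W\le w^{-N_0}$ on $Y$, and $\int_{Y_x}w^{N_0}\dd y<\infty$ for all $x$. Then there is $G\in\D_{k+1}(X)$ with the following property. If $h(\cdot,x,y)$ is holomorphic at $s$ for almost all $y\in Y_x$, then for large $\Re t$ the function $G(\cdot,x)$ is holomorphic at $(s,t)$ and
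\begin{equation}\label{eq:reg}
G(s,t,x)=\int_{Y_x}h(s,x,y)\,w(x,y)^t\dd y.
\end{equation}
\end{prop}

\begin{proof}
Take a presentation $qh=\int h_1\dd y'$ for $R=1$, with exponent $N$ and arrangement $P$. The elementary function $\chi_Yw^th_1$ is integrable in $(y,y')$ for $|s|<1$, $\Re t>N_0(N+1)$ and all $x$. Continue its integral by Corollary \ref{cor:pres}, and divide by $q$. We obtain $G\in\D_{k+1}(X)$ which satisfies \eqref{eq:reg} for such $(s,t)$ outside an arrangement.

Fix $x$. Remove from $\C^k$ each hyperplane of $P$ which is polar for $h(\cdot,x,y)$ for a non-null set of $y\in Y_x$. The remaining set $\Omega_x$ is open, dense and connected, and it contains every $s$ as in the statement. Since $P$ has countably many hyperplanes, $h(\cdot,x,y)$ is holomorphic on $\Omega_x$ for all $y\in Y_x$ outside a single null set.

Let $\Omega'$ be a connected open set, relatively compact in $\Omega_x$, which contains the given $s$ and meets the open unit polydisc. By Lemma \ref{lem:div} and a presentation with large $R$,
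\begin{equation}\label{eq:moderate}
|h(\cdot,x,y)|\le C\,W(x,y)^{N'}\quad\text{on }\Omega',\quad\text{for almost all }y\in Y_x.
\end{equation}
So the integral in \eqref{eq:reg} is holomorphic on $\Omega'\times\{\Re t>N_0(N'+1)\}$. By the identity theorem it equals $G(\cdot,x)$ there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
The first assertions follow from Corollary \ref{cor:pres} and Lemma \ref{lem:formal}. The statement on elementary $h$ is Proposition \ref{prop:elem}.

(1) Apply Proposition \ref{prop:reg} with $Y=X\times\R^n$ and $w=W^{-1}(1+|y|)^{-n-1}$. For $(s,x)\in\Int(h)$, the right side of \eqref{eq:reg} is holomorphic for $\Re t>0$. So \eqref{eq:reg} holds on this half-plane, and $G(s,t,x)\to\int h\dd y$ as $t\to0^+$ by dominated convergence. We conclude by Lemma \ref{lem:strata}.

(2) Let $W$ be a weight for $h/y$, extended by zero to $X\times\R$. By preparation, only finitely many exponents occur as leading exponents of the functions $W(x,\cdot)$ at $0^+$. Hence there are $N_0$ and a subanalytic $\delta:X\to(0,1)$ such that $W\le y^{-N_0}$ on $Y=\{0<y<\delta(x)\}$. Apply Proposition \ref{prop:reg} to $h/y$, with $w=y$. If $(s,x)$ is as in the statement, then $h(s,x,\cdot)$ is essentially bounded on $Y_x$, by \eqref{eq:moderate} and the existence of the limit. Therefore
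\[
t\,G(s,t,x)=t\int_0^{\delta(x)}h(s,x,y)\,y^{t-1}\dd y\qquad(\Re t>0).
\]
As $t\to0^+$, the measures $ty^{t-1}\dd y$ on $(0,\delta(x))$ concentrate at $0$ and their mass tends to $1$. So $tG\to\lim_{y\to0}h$. Apply Lemma \ref{lem:strata} to $tG$.
\end{proof}

\subsection{Integration in the complex variables}

Suppose now that the kernels are static, so that Lemma \ref{lem:turan} applies to every elementary function. In a presentation \eqref{eq:pres}, the integral is then holomorphic on the tube $\{|\Re s|<R-1\}$. The identity persists on this tube, and for some $M$ we have there
\begin{equation}\label{eq:vertical}
|q(s)H(s,x)|\le\int|h(s,x,y)|\dd y\le C(1+|\Im s|)^MW(x)^N.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:MB}]
We insert a convergence factor whose inverse Mellin transform is subanalytic, and then remove it by Theorem \ref{thm:real}(2).

Let $P$ be an arrangement for $h$ as in Definition \ref{def:pres}, enlarged so as to contain the sets $\{s_j\in\Z\}$. The real parts of the affine forms defining its hyperplanes give a family $\mathcal L$ of affine functions on $\R^{k+l}$, with locally finite zero sets. Partition $\R^k$ according to the signs of the functions $L(\cdot,c)$, $L\in\mathcal L$. The pieces are bounded convex polyhedra. Fix one of them, $C$.

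Choose $v\in\R^l$ along which no $L\in\mathcal L$ involving $t$ is constant. For $a\in C$ and small $\eta>0$, each such $L$ has a nonzero sign at $(a,c+\eta v)$, and this sign does not depend on $a$. These sign conditions cut out an open convex set $V$ in a large ball containing $\overline C\times\{c\}$. Let $V'\subseteq\R^k$ be the projection of $V$.

Take a presentation $qh=\int h_1\dd y$ for which \eqref{eq:vertical} holds over this ball, with $M$ as in Lemma \ref{lem:turan}. For $0<\eps<1$ put
\[
\kappa_\eps(t)=\prod_{j=1}^l\Big(\frac{\sinh\eps t_j}{\eps t_j}\Big)^{M+2},\qquad
J(s,x,\eps)=\int_{c'+\ii\R^l}h(s,t,x)\,\kappa_\eps(t)\dd t,
\]
where $(\Re s,c')\in V$. The factors of $q$ involving $t$ are bounded away from zero over compact subsets of $V$. By \eqref{eq:vertical} and Cauchy's theorem, $J$ does not depend on $c'$ and is meromorphic in $s\in T(V')$.

We claim that $J$ is the restriction of a member of $\D_k(X\times(0,1))$. Choose $c'$ and a small ball $V''$ with $V''\times\{c'\}\subseteq V$, such that the real parts of all factors of $q$ are bounded away from zero on this set. By \eqref{eq:absorb} we can write $h=\int h_2\dd y$ over it, where $\int|h_2|\dd y$ satisfies a bound as in \eqref{eq:vertical}. The function $h_2$ is a finite sum of terms $t^\beta f(x,y)^tg(s,x,y)$, with $g$ elementary, $f$ a tuple of positive subanalytic functions, and all $\beta_j\le M$. For $s\in T(V'')$, Fubini's theorem allows us to integrate first in $t$.

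Let $\Theta$ be the $(M+2)$-fold convolution power of $\frac12\chi_{[-1,1]}$. It is piecewise polynomial, of class $C^M$ and compactly supported, and $\int\Theta(u)\ee^{-ut}\dd u=(\sinh t/t)^{M+2}$. Fourier inversion gives
\[
\frac1{(2\pi\ii)^l}\int_{c'+\ii\R^l}t^\beta f^t\kappa_\eps(t)\dd t=\prod_{j=1}^l\eps^{-1-\beta_j}\,\Theta^{(\beta_j)}\big(\eps^{-1}\log f_j\big).
\]
The right side vanishes unless all $|\log f_j|\le M+2$. It thus involves only a restricted logarithm, and it is subanalytic in $(x,y,\eps)$. So on $T(V'')$ the function $J$ is the absolutely convergent integral of an elementary function. The claim follows from Corollary \ref{cor:pres} and the connectedness of $T(V')$.

Now let $(s,x)\in\Int_c(h)$ with $\Re s\in C$. No polar hyperplane of $h(\cdot,x)$ involving $t$ meets the tube over $(\Re s,c)$, since otherwise a suitable choice of $\Im t$ would put a point of the contour on it. No polar hyperplane independent of $t$ passes through $s$. Hence $h(\cdot,x)$ is holomorphic on $\{|s'-s|<2r,\ |\Re t-c|<2r\}$ for some small $r>0$. By \eqref{eq:vertical} and Lemma \ref{lem:div}, it is $O((1+|t|)^M)$ on the corresponding set with $r$ in place of $2r$. For $s'$ near $s$ we can thus move the contour from $c'=c+\eta v$ to $c$:
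\[
J(s',x,\eps)=\int_{c+\ii\R^l}h(s',t,x)\,\kappa_\eps(t)\dd t.
\]
In particular every $J(\cdot,x,\eps)$ is holomorphic at $s$. On the contour, $\kappa_\eps$ is bounded uniformly in $\eps$ and tends to $1$ as $\eps\to0$. So $J(s,x,\eps)$ tends to the integral of the statement, and Theorem \ref{thm:real}(2) completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:min}]
The condition is sufficient by Theorem \ref{thm:real}(1) and the identity theorem. Conversely, let $H\in\D_k(X)$. Take a presentation, with $M$ as in \eqref{eq:vertical}, and put $p=(s_1\cdots s_k)^{M+2}$. Choose a small ball $V$ on which \eqref{eq:vertical} holds and the real parts of the factors of $pq$ are bounded away from zero. For $c\in V$ let
\[
g(x,y)=\frac1{(2\pi\ii)^k}\int_{c+\ii\R^k}\frac{H(t,x)}{p(t)}\,y^{-t}\dd t.
\]
By Theorem \ref{thm:MB}, $g\in\D_0(X\times\R_{>0}^k)$. The integral does not depend on $c$, so $|g(x,y)|\le C(x)y^{-c}$ for all $c\in V$. Hence the Mellin transform of $g$ converges absolutely on $T(V)$, and it equals $H/p$ by Fourier inversion. The last assertion follows from Theorem \ref{thm:an}.
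\end{proof}

\subsection{Necessity of the hypotheses}

\begin{examples}
(1) \emph{The bound on the poles is attained.} For $\Re s>0$, the integral of $(y_1\cdots y_n)^{s-1}(\log y_1)^\mu$ over $(0,1)^n$ is $(-1)^\mu\mu!\,s^{-n-\mu}$.

(2) \emph{Infinitely many strata may be needed}, even in $\D^{\min}$. By Euler's Beta integral, $\xi(s)=\Gamma(s+\frac12)/\Gamma(s)$ belongs to $\D_1^{\min}(\R^0)$. Let $h=\xi(s)y^{s-1}(2-y)^{-1}\chi_{(0,1)}(y)$. For $\Re s>0$ its integral is $\xi(s)\sum_{j\ge0}2^{-j-1}/(s+j)$. The continuation of this function is nonzero at each $s=-j$, whereas $h(-j,\cdot)=0$.

(3) \emph{The polyhedra are needed.} The integral $\frac1{2\pi\ii}\int_{\ii\R}\frac{\mathrm dt}{(t-s)(t+1)}$ equals $0$ for $\Re s<0$ and $-1/(s+1)$ for $\Re s>0$.

(4) \emph{Contours with endpoints cannot be allowed.} The function $\int_0^1y^t\dd t$ on $(0,1)$ has Mellin transform $\log(1+1/s)$, which is not meromorphic on $\C$.

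(5) \emph{No system of algebras of meromorphic families containing $\CM$ is stable under both kinds of integration.} Let $\omega\not\equiv0$ be a smooth function supported in $[1,2]$, let $v_j=2^{-2^j}$, and put $\phi(v)=\sum_{j\ge1}v_j^3\,\omega(v/v_j)$. This function is of class $C^2$ and supported in $[0,\frac12]$. Its Mellin transform is a nonzero entire function times the lacunary series $\sum_{j\geq1}(2^{-s-3})^{2^j}$, so it has the natural boundary $\Re s=-3$. Hence $\phi$ belongs to no system of algebras which contains $v^{s-1}$ and is stable under parametric integration. But $\xi(t)=\int_0^1\phi(v)(1+v)^{t-1}\dd v$ is entire and $O(|t|^{-2})$ on $\ii\R$, and
\[
\phi(v)=\frac1{2\pi\ii}\int_{\ii\R}\xi(t)(1+v)^{-t}\dd t\qquad(v>0).
\]
The integrand belongs to $\CM$. In particular Theorem \ref{thm:MB} fails for $\D^{\mathrm{an}}$.

(6) \emph{Growing exponentials cannot be added to $\D^{\exp}$.} With $\phi$ as in (5), the function $g(u)=\int\phi(v)(1+(u-v)^2)^{-1}\dd v$ is integrable and analytic on $\mathbb P^1(\R)$, hence subanalytic. Its Fourier transform satisfies $\ee^{|\tau|}\hat g(\tau)=\pi\hat\phi(\tau)$. A stable system of algebras containing $\D^{\exp}$ and $\ee^{|\tau|}$ would therefore contain $\phi$, by Fourier inversion.
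\end{examples}

\section{The Paley--Wiener theorem}\label{sec:PW}

We use the Gevrey form of Watson's lemma.

\begin{lem}\label{lem:watson}
Let $\Re\alpha_0>0$, and let $A(v,\alpha)=\sum_jA_j(\alpha)v^j$ be holomorphic near $\{|v|\le2r\}\times\{\alpha_0\}$. On the sector $|\arg\zeta|<\pi/4$, $|\zeta|>1$, the function
\[
\zeta^\alpha\int_0^r\ee^{-\zeta v}v^{\alpha-1}A(v,\alpha)\dd v
\]
is Gevrey with coefficients $\Gamma(\alpha+j)A_j(\alpha)$, uniformly for $\alpha$ near $\alpha_0$. Its $\alpha$-derivatives are also Gevrey.
\end{lem}

\begin{proof}
Since $|A_j|\le C(2r)^{-j}$, we have $|\chi_{(0,r)}A-\sum_{j<N}A_jv^j|\le2C(v/r)^N$ for all $v>0$. Integrate this against $\ee^{-\zeta v}v^{\alpha-1}$ over $(0,\infty)$. The error is at most $2Cr^{-N}\Gamma(\Re\alpha+N)(\Re\zeta)^{-\Re\alpha-N}$, as required. The last assertion follows from Cauchy's estimates.
\end{proof}

\subsection{Necessity}

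Conditions (a) and (b) are preserved by sums, by multiplication by polynomials and by $\ee^{\theta s}$, and by $s\mapsto-s$. By Corollary \ref{cor:min} we may assume that $H(s)=\int_\R\phi(u)\ee^{su}\dd u$ on a strip, where $\phi(u)=g(\ee^u)$ and $g\in\CK(\R_{>0})$.

By Puiseux's theorem, on each side of a point $u_0\in[-\infty,+\infty]$ the function $\phi$ is a finite sum of terms $v^{\alpha-1}(\log v)^\nu A(v)$. Here $\alpha\in\K$, $A$ is a convergent power series, and $v=|u-u_0|$ or $v=\ee^{-|u|}$ according as $u_0$ is finite or not. By compactness of $[-\infty,+\infty]$, $H$ is a signed finite sum of integrals over intervals $0<v<\delta$, with $\delta<1$ and all the $A$ holomorphic near $|v|\le2\delta$.

Let $u_0=-\infty$; the case of $+\infty$ is symmetric. Integrating term by term, we get a finite sum of functions
\[
\delta^s\sum_{m\ge0}\frac{c_m}{(s+\alpha'+m)^j},\qquad \alpha'\in\K,\quad c_m=O(2^{-m}).
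\]
Such a function satisfies (a) with $\Delta=\sin^j\pi(s+\alpha')$. For $\eta\le\pi/4$ and large $\varrho$, we have $|s+\vartheta(\alpha'+m)|\ge|s|/2$ on $S^\pm$ for all $m$ and all $\vartheta\in[0,1]$. So the Taylor remainder of order $N$ of $(1+(\alpha'+m)/s)^{-j}$ is at most $C^{N+1}|\alpha'+m|^N|s|^{-N}$. Since $\sum_m2^{-m}|\alpha'+m|^N\le C^{N+1}N!$, condition (b) holds.

Let $u_0$ be finite. We may assume that $\Re\alpha>0$ in all terms. To see this, expand the series and collect the finitely many monomials $v^{\alpha-1}(\log v)^\nu$ with $\Re\alpha\le0$. If they did not cancel, the continuation of $\int_0^\delta\phi\,v^t\dd v$ would have a pole with $\Re t\ge0$. But it is bounded for $\Re t>0$, because $\phi$ is locally integrable. It thus remains to consider
\[
\int_0^\delta\ee^{-sv}v^{\alpha-1}(\log v)^\nu A(v)\dd v,\qquad\Re\alpha>0.
\]
This function is entire of exponential type. For $s=\pm\ii\zeta\in S^\pm$, integrate instead along the polygonal path through $0$, $\mp\ii r$, $\delta\mp\ii r$, $\delta$, where $r=\delta/4$. By Lemma \ref{lem:watson}, the first side gives a sum of terms $s^{-\alpha}(\log s)^jG_j(s)$ and the third gives $\ee^{-\delta s}G(s)$, with $G_j$ and $G$ Gevrey. For small $\eta$ the second side gives $O(\ee^{-r|s|/2})$, which is Gevrey with zero coefficients. This proves (b).

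\subsection{Sufficiency}

Let $H$ satisfy (a) and (b). Division by $s$ preserves both conditions, so we may assume that $\Re\beta\le-3$ in all terms of (b). The zero set $Z$ of $\Delta$ is a finite union of cosets of $\Z$ in $\K$, and the zeros have bounded order. Fix $c\in\R\setminus\Re Z$ and a small $\eps>0$. Then
\begin{equation}\label{eq:PWbound}
|H(s)|\le C(1+|s|)^{-2}\ee^{a|\Re s|}\qquad\text{if }\operatorname{dist}(s,Z)\ge\eps,
\end{equation}
for some $a>0$. Inside $S^\pm$ this follows from (b). Outside, it follows from (a), because $|\Delta|$ is bounded below and $|s|\le C(1+|\Re s|)$. Put
\[
\phi(u)=\frac1{2\pi\ii}\int_{c+\ii\R}H(s)\ee^{-su}\dd s.
\]
By Fourier inversion, $H(s)=\int\phi(u)\ee^{su}\dd u$ on a thin strip about $\Re s=c$, with absolute convergence. So it suffices to show that $\phi$ is a power-constructible function of $\ee^u$. By compactness this can be checked near each $u_0\in[-\infty,+\infty]$.

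For $u>a+1$, move the contour to $\Re s=c+m$ and let the integer $m$ tend to $+\infty$. By \eqref{eq:PWbound}, $\phi$ is a sum of residues. It is therefore a finite sum of terms $\ee^{-\alpha u}u^\nu\sum_{m\ge0}c_m\ee^{-mu}$, with $\alpha\in\K$, and $c_m=O(\ee^{am})$ by Cauchy's estimates. These terms are power-constructible in $\ee^u$. The case $u<-a-1$ is symmetric.

Near a finite $u_0$ the exponential is subanalytic, so we must show that $\phi$ is power-constructible in $u$. Move the two ends of the contour to the imaginary axis and apply (b). Up to an entire function, $\phi$ is a linear combination of $\alpha$-derivatives, at $\alpha_0=-\beta$, of functions
\[
K(\xi,\alpha)=\int_{2\varrho}^\infty\ee^{-\ii\xi\zeta}\zeta^{-\alpha}G(\zeta)\dd\zeta,\qquad\xi=\pm(u-\theta).
\]
Here $G$ is Gevrey for $|\arg\zeta|<\eta$, with coefficients $g_j$. Near a real $\xi_0\ne0$, tilt the ray of integration to the side where $\ee^{-\ii\xi_0\zeta}$ decays. This shows that $K$ is analytic near $(\xi_0,\alpha_0)$.

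To treat $\xi_0=0$, put $A(v,\alpha)=\sum_jg_jv^j/\Gamma(\alpha+j)$. Since $|g_j|\le C^{j+1}j!$, this is holomorphic near $\{|v|\le2r\}\times\{\alpha_0\}$ for some $r>0$. By Lemma \ref{lem:watson}, the difference
\[
\zeta^{-\alpha}G(\zeta)-\int_0^r\ee^{-\zeta v}v^{\alpha-1}A(v,\alpha)\dd v
\]
is at most $C^{N+1}N!\,\zeta^{-N}$ in modulus, for large real $\zeta$ and all $N$. Optimizing in $N$, we see that it decays exponentially, uniformly in $\alpha$. Hence, up to a function holomorphic near $(0,\alpha_0)$, $K$ equals
\[
\int_0^\infty\ee^{-\ii\xi\zeta}\int_0^r\ee^{-\zeta v}v^{\alpha-1}A(v,\alpha)\dd v\dd\zeta=\int_0^r\frac{v^{\alpha-1}A(v,\alpha)}{v+\ii\xi}\dd v.
\]
Fubini's theorem applies because $\Re\alpha>1$. The $\alpha$-derivatives of the right side at $\alpha_0\in\K$ are parametric integrals of power-constructible functions of $(\xi,v)$. By Theorem \ref{thm:an} they are power-constructible in $\xi$. This completes the proof of Theorem \ref{thm:PW}.\qed

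\end{document}
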